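# A short proof of the Jeanjean–Squassina theorem on least energy solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeanjean and Squassina studied the existence, sign and symmetry of least energy solutions of $-\operatorname{div} j_\xi(u,Du)+j_s(u,Du)=f(u)$ in $\mathbb R^n$, where $j$ is $p$-homogeneous in $\xi$ and $1<p\le n$. We give a direct proof that uses no nonsmooth critical point theory, no strong or pointwise convergence of gradients, and no $C^1$ regularity. A single change of variables yields both a constrained minimizer and the Pohozaev identity.

## 1. Introduction

Let $1<p\le n$. We consider
$$-\operatorname{div} j_\xi(u,Du)+j_s(u,Du)=f(u)\tag{1}$$
in the sense of distributions on $\mathbb R^n$, for $u$ in
$$\mathcal D=\{w\in W^{1,p}_{\rm loc}(\mathbb R^n):\ Dw\in L^p,\ \ |\{|w|>\varepsilon\}|<\infty\ \text{ for all }\varepsilon>0\}.$$
For $p<n$ this is $D^{1,p}(\mathbb R^n)$. For $p=n$ the completion of $C_c^\infty$ is not a function space, and we take $\mathcal D$ as the meaning of $D^{1,n}$. This is the convention of [BrL] and of [BJM], on which [JS] relies.

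We assume that $j\in C^1(\mathbb R\times\mathbb R^n)$ satisfies, with positive constants $c_i$ and $s_1$:

- **(J1)** $j(s,\cdot)$ is convex and positively $p$-homogeneous, so that $j_\xi\cdot\xi=pj$.
- **(J2)** $c_1|\xi|^p\le j\le c_2|\xi|^p$, $\ |j_s|\le c_3|\xi|^p$ and $|j_\xi|\le c_4|\xi|^{p-1}$.
- **(J3)** $s\,j_s(s,\xi)\ge0$ for $|s|\ge s_1$.

We assume that $f=F'$, where $F\in C^1(\mathbb R)$, $F(0)=0$ and $F(s_0)>0$ for some $s_0$. In addition:

- If $p<n$ and $p^*=np/(n-p)$, then $\limsup_{s\to0}F(s)/|s|^{p^*}\le0$, and $f(s)=o(|s|^{p^*-1})$ as $|s|\to\infty$.
- If $p=n$, there are $\delta>0$ and $q>1$ such that $F(s)<0$ for $0<|s|\le\delta$, and $|f(s)|\le C(1+|s|^{q-1})$ for all $s$.

Put
$$J(w)=\int j(w,Dw),\qquad V(w)=\int F(w),\qquad I=J-V.$$
A *least energy solution* is a nonzero solution in $\mathcal D$ that minimizes $I$ among all such solutions.

**Theorem.** *Under these assumptions:*

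*(a) Equation (1) has a least energy solution.*

*(b) Every least energy solution satisfies $u\ge0$ or $u\le0$.*

*(c) If $j(s,\xi)$ depends on $\xi$ only through $|\xi|$, every least energy solution is radially symmetric about some point.*

This is Theorems 1.1 and 1.2 of [JS], with one necessary correction. The June 2008 version of [JS], to which we refer throughout, states (c) without the isotropy hypothesis. That statement is false, as the example in Section 7 shows.

Three hypotheses of [JS] are not needed here: strict convexity, the assumption that $f(u)\not\equiv0$ whenever $u\ne0$, and the decay assumption $u(x)\to0$ in (c) when $p=n$.

### Previous results

Existence is due to Berestycki and Lions [BeL] and Brezis and Lieb [BrL] for the Laplacian; see [FG] for the $p$-Laplacian. Byeon, Jeanjean and Mariş [BJM] deduced sign and symmetry from the existence of constrained minimizers, their $C^1$ regularity and the Pohozaev identity, using Mariş's symmetry theorem [Ma].

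To verify these three conditions, [JS] uses:

- weak slopes, Ekeland's principle and a subdifferential calculus;
- compactness theorems for the gradients of approximate solutions;
- the $C^{1,\beta}$ theory of [DiB, To];
- the Pucci–Serrin identity for Lipschitz solutions [DMS].

I know of no other proof in this generality. Hajaiej and Squassina [HS] treat isotropic $j$ with $p<n$ by symmetrization, but their symmetry result needs an extra condition on the critical set of the rearranged solution. Mederski [Me] treats the Laplacian, with a wider class of nonlinearities, by approximation and minimization on a Pohozaev manifold.

### What is new

The proof below uses none of the four tools listed above, and it does not invoke the theorems of [BJM] or [Ma]. It rests on three observations.

1. The local dilation of [BrL], which [JS] applies to the weak limit of a minimizing sequence, can be applied to the sequence itself. Weak convergence is then enough.
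2. The same dilation and convexity give the Pohozaev identity as soon as $Du\in L^{p+1}_{\rm loc}$. For a Hölder continuous solution, this integrability follows from one test function.
3. In the reflection method of Lopes [Lo] and Mariş [Ma], an average over hyperplanes replaces $C^1$ regularity.

The second observation also closes a gap. The results of [DiB, To] assume quantitative ellipticity, which does not follow from strict convexity: consider $j=\sum_i|\xi_i|^p$ with $p>2$.

Apart from textbook facts on Sobolev spaces, we quote only the classical Hölder estimate of De Giorgi type.

**Hölder continuity** [LU, Ch. 4, Thm. 1.1]. *Let $u\in W^{1,p}_{\rm loc}\cap L^\infty$ be a weak solution of $\operatorname{div}\mathbf a(u,Du)=\mathbf b(u,Du)$. Suppose that $\mathbf a(s,\xi)\cdot\xi\ge c|\xi|^p$, $|\mathbf a|\le C|\xi|^{p-1}$ and $|\mathbf b|\le C(1+|\xi|^p)$ for $|s|\le\|u\|_\infty$. Then $u\in C^{0,\alpha}_{\rm loc}$ for some $\alpha\in(0,1)$.*

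## 2. Notation and the local dilation

Set $r=p^*$ if $p<n$, and fix $r>\max(n,q)$ if $p=n$. In both cases $r>p$ and $f(s)=o(|s|^{r-1})$ at infinity. Sobolev's inequality reads
$$\|w\|_r\le C\|Dw\|_p\qquad(w\in\mathcal D).\tag{2}$$
For $p=n$ it requires $|\{w\ne0\}|\le m<\infty$, and $C$ depends on $m$.

Applying (2) to $(|w|-\varepsilon)^+$ bounds $\int_{\{|w|>\varepsilon\}}|w|^r$ in terms of $\varepsilon$, $\|Dw\|_p$ and $|\{|w|>\varepsilon\}|$. Also $F^+(s)\le C|s|^r$, and $F^+$ vanishes on $[-\delta,\delta]$ if $p=n$. Hence $F^+(w)\in L^1$ for all $w\in\mathcal D$. So $I$ is finite on
$$X=\{w\in\mathcal D:F(w)\in L^1\}$$
and equals $+\infty$ on $\mathcal D\setminus X$.

For $u\in X$ and $\varphi\in C_c^\infty$, the directional derivatives are
$$J'(u)\varphi=\int j_\xi(u,Du)\cdot D\varphi+j_s(u,Du)\varphi,\qquad V'(u)\varphi=\int f(u)\varphi .$$
By cutting off and mollifying, an identity $J'(u)=\mu V'(u)$ extends to every bounded $\varphi\in W^{1,p}$ that vanishes outside a set of finite measure. All our test functions are of this kind.

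The dilation $w\mapsto w(\cdot/\sigma)$ multiplies $J$ by $\sigma^{n-p}$ and $V$ by $\sigma^n$. To localize it, fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put
$$\Phi(x)=x+t\chi(x/R)x,\qquad w^{t,R}=w\circ\Phi^{-1},\qquad A_R=B_{2R}\setminus B_R .$$
We have $|D\Phi-\mathrm{Id}|\le C|t|$ uniformly in $R$. So for small $|t|$, independently of $R$, the map $\Phi$ is a diffeomorphism with $0<\det D\Phi\le2$. For $w\in X$ we have $w^{t,R}\in X$ and
$$J(w^{t,R})=\int j\big(w,(D\Phi)^{-\top}Dw\big)\det D\Phi,\qquad V(w^{t,R})=\int F(w)\det D\Phi .$$
Since $\Phi(x)=(1+t)x$ on $B_R$ and $\Phi(x)=x$ outside $B_{2R}$, (J1) and (J2) give
$$\begin{aligned}
J(w^{t,R})-J(w)&=\big((1+t)^{n-p}-1\big)\int_{B_R}j(w,Dw)+O\Big(|t|\int_{A_R}j(w,Dw)\Big),\\
V(w^{t,R})-V(w)&=\big((1+t)^{n}-1\big)\int_{B_R}F(w)+O\Big(|t|\int_{A_R}|F(w)|\Big).
\end{aligned}\tag{3}$$
The implied constants do not depend on $w$, $t$ or $R$.

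## 3. The constrained problem

Let $\kappa=1$ if $p<n$ and $\kappa=0$ if $p=n$. Define
$$T=\inf\{J(w):\ w\in X\setminus\{0\},\ V(w)\ge\kappa\}.$$
The word *minimizer* always refers to this problem. Admissible functions exist: take $w=s_0$ on a large ball, going linearly to $0$ across a shell of width one.

If $p<n$, scaling gives
$$J(w)\ge T\,V(w)^\gamma\quad\text{whenever }V(w)>0,\qquad \gamma=\frac{n-p}{n}\in(0,1).\tag{4}$$
We write $\tau_M(s)=\max(-M,\min(s,M))$.

**Proposition 1.** *A minimizer exists. In particular $T>0$.*

*Proof.* **Step 1: a nonzero weak limit.** This step is Lieb's translation argument [Li]. Take a minimizing sequence $(u_k)$ and put $E_k=\{|u_k|>\delta\}$, with the following normalizations.

- If $p<n$, dilate so that $V(u_k)=1$. For each $\varepsilon>0$ there are $\delta,C>0$ with $F(s)\le\varepsilon|s|^r+C\mathbf 1_{\{|s|>\delta\}}$. For $\varepsilon$ small, (2) then gives $\inf_k|E_k|>0$.
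- If $p=n$, then $|E_k|>0$, since otherwise $V(u_k)<0$. Dilate so that $|E_k|=1$.

Let $m_k=\sup_Q\int_Q|u_k|$, where $Q$ runs over the unit lattice cubes. If $m_k\le\delta/2$, the Chebyshev and Sobolev–Poincaré inequalities give
$$|E_k\cap Q|\le m_k/\delta,\qquad |E_k\cap Q|^{p/r}\le C\int_Q|Du_k|^p .$$
Summing over $Q$ yields $|E_k|\le Cm_k^{1-p/r}$. Hence $\inf_k m_k>0$.

The sequence is bounded in $L^r$ on unit cubes, uniformly in the cube. After translating and passing to a subsequence, we therefore have $u_k\to u\ne0$ a.e. and in $L^1_{\rm loc}$, and $Du_k\rightharpoonup Du$ in $L^p$. By Vitali's theorem, $F(u_k)\to F(u)$ in $L^1_{\rm loc}$.

Since $V(u_k)\ge0$, we have $\int|F(u_k)|\le2\int F^+(u_k)\le C$. So $F(u)\in L^1$ by Fatou's lemma. If $p<n$, then $u\in L^{p^*}$. If $p=n$, then $|\{|u|>\delta\}|\le1$, and each set $\{\varepsilon\le|u|\le\delta\}$ has finite measure because $F(u)\in L^1$. In both cases $u\in X$.

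**Step 2: dilating the sequence.** Along a subsequence,
$$a_R=\lim_k\int_{B_R}j(u_k,Du_k)$$
exists for every integer $R\ge1$. Put $a=\lim_R a_R$ and $b=V(u)$. By convexity,
$$j(u_k,Du_k)\ge j(u_k,Du)+j_\xi(u_k,Du)\cdot(Du_k-Du).$$
By dominated convergence, $j(u_k,Du)$ converges in $L^1$ and $j_\xi(u_k,Du)$ converges in $L^{p/(p-1)}$. Integrating over $B_R$ and passing to the limit gives
$$0<J(u)\le a\le T.\tag{5}$$

As $R\to\infty$, both $a_{2R}-a_R$ and $\int_{A_R}|F(u)|$ tend to $0$. Fix a small $t$ and put $w_R=(u_{k(R)})^{t,R}$, where $k(R)\to\infty$ fast enough. Then (3) gives
$$J(w_R)\to T+\big((1+t)^{n-p}-1\big)a,\qquad V(w_R)-V(u_{k(R)})\to\big((1+t)^n-1\big)b.\tag{6}$$
By (5), it remains only to prove $b\ge\kappa$.

**Step 3: the case $p<n$.** By (4) and (6), for all small $|t|$,
$$T+\big((1+t)^{n-p}-1\big)a\ \ge\ T\Big(1+\big((1+t)^n-1\big)b\Big)^\gamma .$$
Equality holds at $t=0$, so the derivatives agree there. This says $a=Tb$. Now (5) gives $0<b\le1$, and (4) gives $Tb^\gamma\le J(u)\le Tb$. Hence $b=1$.

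**Step 4: the case $p=n$.** Suppose $b<0$, and take $t<0$. Then
$$J(w_R)\to T,\qquad \liminf V(w_R)>0,\qquad |\{|w_R|>\delta\}|\le2 .$$
Write $w=w_R$ with $R$ large. The function $M\mapsto V(\tau_Mw)$ is continuous on $[\delta,\infty]$, negative at $\delta$ and positive at $\infty$. Choose $M$ where it vanishes. Then $\tau_Mw$ is admissible, so
$$c_1\|D(w-\tau_Mw)\|_n^n\le J(w)-J(\tau_Mw)\le J(w)-T .$$
By Hölder's inequality and (2),
$$V(w)=V(w)-V(\tau_Mw)\le C\int_{\{|w|>\delta\}}|w|^{r-1}|w-\tau_Mw|\le C\big(J(w)-T\big)^{1/n}.$$
The right side tends to $0$ as $R\to\infty$, a contradiction. ∎

**Proposition 2.** *Every minimizer $u$ has constant sign, and satisfies $V(u)=\kappa$ and $J'(u)=\mu V'(u)\ne0$ for some $\mu>0$.*

*Proof.* We first show $J'(u)\ne0$, using the usual exponential test function. Choose $M\ge s_1$ and $\varepsilon>0$ so that $Du\not\equiv0$ on $S=\{\varepsilon<|u|<M\}$. With $\lambda=c_3/c_1$, put
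$$\varphi=\operatorname{sgn}(u)\big(e^{\lambda(|\tau_Mu|-\varepsilon)^+}-1\big).$$
The integrand of $J'(u)\varphi$ is at least $(p-1)\lambda\, j(u,Du)$ on $S$, by (J1) and (J2). It is nonnegative elsewhere, by (J3). So $J'(u)\ne0$. It follows that $V(u)=\kappa$, since otherwise all small perturbations of $u$ would be admissible.

If $p<n$, then by (4) the function $u$ minimizes $J-TV^\gamma$ on $\{V>0\}$. Hence $J'(u)=\gamma T\,V'(u)$.

If $p=n$, then $V'(u)\ne0$. Otherwise the integrable function $F(\tau_\delta u)$ would have zero gradient and so vanish, forcing $u=0$. By minimality, $V'(u)\varphi>0$ implies $J'(u)\varphi\ge0$. For two nonzero linear forms, this means $J'(u)=\mu V'(u)$ with $\mu>0$.

For the sign we argue as in [BJM]. Suppose that $u_1=\max(u,0)$ and $u_2=\min(u,0)$ are both nonzero. Then $J(u_i)<T$, so $b_i=V(u_i)<\kappa$, while $b_1+b_2=\kappa$. This is impossible if $\kappa=0$. If $\kappa=1$, then $b_i\in(0,1)$, and (4) gives the contradiction $T\ge T(b_1^\gamma+b_2^\gamma)>T$. ∎

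## 4. The Pohozaev identity

**Proposition 3.** *Every solution $u\in X$ of (1) is continuous and satisfies*
$$(n-p)J(u)=nV(u).$$

*Proof.* **Step 1: Hölder continuity.** By the theorem quoted in Section 1, it suffices to show that $u$ is bounded. We use a standard level set argument (compare [LU, Ch. 2]).

For $\ell\ge\max(s_1,1)$ put $v=(u-\ell)^+$ and $y(\ell)=\int v$. Then $-y'(\ell)=|\{u>\ell\}|$ for a.e. $\ell$. Test (1) with $\min(v,M)$, use (J3), and let $M\to\infty$. With (2), this gives
$$\|v\|_r^p\le C\int u^{r-1}v\le C\|v\|_r^r+C\ell^{r-1}y .$$
Since $\|v\|_r\to0$ as $\ell\to\infty$, the first term on the right can be absorbed for large $\ell$. Hölder's inequality then gives
$$y^p\le\|v\|_r^p\,(-y')^{p(r-1)/r}\le C\ell^{r-1}y\,(-y')^{p(r-1)/r}.$$
If $y$ never vanishes, this reads
$$-(y^\beta)'\ge c\,\ell^{-r/p},\qquad\beta=\frac{r-p}{p(r-1)}.$$
Integrating over $(\ell,\infty)$ yields $\ell^{r-1}y(\ell)\ge c'>0$. But $\ell^{r-1}y(\ell)\le\int_{\{u>\ell\}}u^r\to0$. Hence $u$ is bounded above, and likewise below. So $u\in C^{0,\alpha}_{\rm loc}$ for some $\alpha\in(0,1)$.

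**Step 2: $Du\in L^{p+1}_{\rm loc}$.** It suffices to prove, for $0\le\theta<1$, that
$$Du\in L^{p+\theta}_{\rm loc}\ \Longrightarrow\ Du\in L^{p+\theta+\alpha}_{\rm loc}.$$
Fix $0\le\eta\in C_c^\infty$ and a ball $B$ containing the unit neighbourhood of its support. Put $\nu=\theta+\alpha(1-\theta)\le1$. For $|h|\le\varepsilon\le1$ and $x\in B$,
$$|u(x+h)-u(x)|\le C\varepsilon^{\alpha(1-\theta)}|u(x+h)-u(x)|^\theta .$$
Also $\|u(\cdot+h)-u\|_{L^{p+\theta}(B)}\le C\varepsilon$. So Hölder's inequality gives
$$\int_B(1+|Du|)^p\,|u(x+h)-u(x)|\,dx\le C\varepsilon^\nu.\tag{7}$$

Let $u_\varepsilon=u*\rho_\varepsilon$ be the standard mollification. Testing (1) with $\eta(u-u_\varepsilon)$ and using (7), we get
$$\int\eta\, j_\xi(u,Du)\cdot(Du-Du_\varepsilon)\le C\varepsilon^\nu .$$
Jensen's inequality, a translation, (J2) and (7) give
$$\begin{aligned}\int\eta\,j(u,Du_\varepsilon)&\le\iint\rho_\varepsilon(h)\,\eta(x+h)\,j\big(u(x+h),Du(x)\big)\,dx\,dh\\&\le\int\eta\,j(u,Du)+C\varepsilon^\nu .\end{aligned}$$
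Adding these estimates gives $\int\eta G\le C\varepsilon^\nu$, where
$$G=j(u,Du_\varepsilon)-j(u,Du)+j_\xi(u,Du)\cdot(Du-Du_\varepsilon).$$

By convexity $G\ge0$. By homogeneity,
$$G\ge(p-1)c_1|Du|^p-c_4|Du|^{p-1}|Du_\varepsilon| .$$
On the support of $\eta$ we have $|Du_\varepsilon|\le C\varepsilon^{\alpha-1}$. Hence $G\ge c|Du|^p$ at the points of this support where $|Du|>N:=C_0\varepsilon^{\alpha-1}$, for a suitable constant $C_0$. Consequently, for all large $N$,
$$\int_{\{|Du|>N\}}\eta|Du|^p\le CN^{-\nu/(1-\alpha)}=CN^{-\theta-\alpha/(1-\alpha)} .$$
Multiply by $N^{\theta+\alpha-1}$ and integrate in $N$. Since $\alpha/(1-\alpha)>\alpha$, we obtain $\int\eta|Du|^{p+\theta+\alpha}<\infty$.

**Step 3: dilating the solution.** We use convexity in place of second derivatives, as in the difference quotient proofs for $p$-Laplace operators (see [AG]).

Fix $R$, and put $w=u^{t,R}$ and $L(s,\xi)=j(s,\xi)-F(s)$. Then $w=u$ outside $B_{2R}$. By Steps 1 and 2, as $t\to0$,
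$$w\to u\ \text{ uniformly and in }W^{1,p+1}(B_{2R}),\qquad\|w-u\|_{p+1}=O(|t|).$$
Convexity gives
$$L(w,Dw)-L(u,Du)\ge L(w,Dw)-L(u,Dw)+j_\xi(u,Du)\cdot D(w-u).$$
Integrate this, and test (1) with $w-u$:
$$I(w)-I(u)\ge\int_{B_{2R}}(w-u)\int_0^1\Big[L_s\big(u+\sigma(w-u),Dw\big)-L_s(u,Du)\Big]d\sigma\,dx .$$
The function $L_s$ is continuous, and $|L_s|\le C(1+|\xi|^p)$ for bounded $s$. So the inner integral tends to $0$ in $L^{(p+1)/p}(B_{2R})$. By Hölder's inequality, the right side is $o(|t|)$.

Now insert (3), divide by $|t|$, and let $t\to0$ from both sides:
$$\Big|(n-p)\int_{B_R}j(u,Du)-n\int_{B_R}F(u)\Big|\le C\int_{A_R}\big(j(u,Du)+|F(u)|\big).$$
Letting $R\to\infty$ proves the identity. ∎

## 5. Proof of (a) and (b)

This is the classical scaling argument [BeL, BJM]. Let $v\in X$ be a nonzero solution of (1), and apply Proposition 3.

- If $p<n$, then $V(v)=\gamma J(v)>0$. By (4),
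$$I(v)=\tfrac pnJ(v)\ge\tfrac pn(\gamma^\gamma T)^{n/p}.$$
- If $p=n$, then $V(v)=0$, so $I(v)=J(v)\ge T$.

In both cases equality holds exactly when $v$ is a dilate of a minimizer. Solutions outside $X$ have $I=+\infty$.

By Propositions 1 and 2 there is a minimizer $u$, with a multiplier $\mu>0$. Its dilate $u(\cdot/\mu^{1/p})$ solves (1), so it attains the lower bound. This proves (a).

It follows that every least energy solution is a dilate of a minimizer. Proposition 2 now gives (b). ∎

## 6. Proof of (c)

By homogeneity, $j(s,\xi)=j_0(s)|\xi|^p$ with $j_0>0$. It suffices to show that every minimizer $u$ is radial about some point. Minimizers are continuous, since they are dilates of solutions.

**Reflection.** Say that a half-space $H$ *bisects* $u$ if $\int_Hj(u,Du)=T/2$. By the intermediate value theorem, there is such a half-space with any prescribed normal.

Let $H$ bisect $u$, and let $H'$ be the opposite half-space. Let $u_H$ be the function that equals $u$ on $H$ and is even across $\partial H$. Then
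$$J(u_H)=J(u_{H'})=T,\qquad V(u_H)+V(u_{H'})=2\kappa .$$
One of the two functions has $V\ge\kappa$. It is therefore a minimizer, so it has $V=\kappa$. Hence both are minimizers.

They have the same multiplier $\mu$ as $u$. Indeed, $u_H=u$ on $H$, and $f(u_H)\not\equiv0$ on $H$ by Proposition 2.

Put $z=j_\xi(u,Du)$ and $g=\mu f(u)-j_s(u,Du)$. Testing the equation of $u_H$ with $\varphi_H$ gives
$$\int_H(z\cdot D\varphi-g\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n).\tag{8}$$

**Even minimizers are radial.** Suppose $u(-x)=u(x)$. Then $H=\{x\cdot e>0\}$ bisects $u$ for every unit vector $e$. Multiply (8) by $e_i$ and integrate over $e\in S^{n-1}$. Since $\int_{\{e\cdot x>0\}}e\,de$ is a fixed positive multiple of $x/|x|$, we obtain
$$\int\frac{x_i}{|x|}\,(z\cdot D\varphi-g\varphi)=0 .$$
Take $\varphi$ supported away from $0$, and subtract this from the equation of $u$ tested with $\varphi x_i/|x|$. The result is
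$$\int\varphi\; z\cdot D\Big(\frac{x_i}{|x|}\Big)=0\qquad(i=1,\dots,n).$$
Thus $z$ is parallel to $x$ almost everywhere. Since $z=pj_0(u)|Du|^{p-2}Du$, so is $Du$. As $n\ge2$, the function $u$ is radial.

**The general case.** We prove by downward induction on $k$ that every minimizer which is even in each of $x_1,\dots,x_k$ is radial about some point. The case $k=n$ has just been proved, and the case $k=0$ is our goal.

Note that a nonzero function in $\mathcal D$ cannot be periodic. So it has at most one centre of symmetry.

Assume the claim for $k$, and let $u$ be even in $x_1,\dots,x_{k-1}$. Translate in $x_k$ so that $H=\{x_k>0\}$ bisects $u$. By the induction hypothesis, $u_H$ and $u_{H'}$ are radial about points $c$ and $c'$. Both points lie in $\partial H$, by uniqueness of the centre.

Take a line in $\partial H$ through $c$ and $c'$. On this line $u=u_H=u_{H'}$, so the restriction of $u$ is even about both points. If $c\ne c'$, the radial profile of $u_H$ would be periodic, which is impossible for a nonzero function in $\mathcal D$. Hence $c=c'$, and the two radial profiles agree. So $u=u_H=u_{H'}$ is radial. ∎

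## 7. The isotropy hypothesis cannot be dropped

Let $A=\operatorname{diag}(2,1,\dots,1)$ and $j(s,\xi)=|A\xi|^p$. Let $F(s)=|s|^m-|s|^p$ with $m>p$, and with $m<p^*$ if $p<n$. All the hypotheses of [JS] hold.

The substitution $v(y)=u(Ay)$ turns (1) into the equation with integrand $|\xi|^p$, and divides the energy by $2$. By (c), every least energy solution therefore has the form
$$u(x)=U\big(|A^{-1}(x-c)|\big)$$
with $U$ continuous.

If $u$ were radial, its centre would be $c$. Comparing the first two coordinate directions would give $U(\rho/2)=U(\rho)$ for all $\rho\ge0$. Then $U$ would be constant by continuity at $0$, which is impossible. So for this $j$ no least energy solution is radial.

## References

[AG] G. C. Anthal, P. Garain, *Pohozaev-type identities for classes of quasilinear elliptic local and nonlocal equations and systems, with applications*, arXiv:2506.08667.

[BeL] H. Berestycki, P.-L. Lions, *Nonlinear scalar field equations, I*, Arch. Rational Mech. Anal. 82 (1983), 313–345.

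[BrL] H. Brezis, E. H. Lieb, *Minimum action solutions of some vector field equations*, Comm. Math. Phys. 96 (1984), 97–113.

[BJM] J. Byeon, L. Jeanjean, M. Mariş, *Symmetry and monotonicity of least energy solutions*, Calc. Var. PDE 36 (2009), 481–492.

[DMS] M. Degiovanni, A. Musesti, M. Squassina, *On the regularity of solutions in the Pucci–Serrin identity*, Calc. Var. PDE 18 (2003), 317–334.

[DiB] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983), 827–850.

[FG] A. Ferrero, F. Gazzola, *On subcriticality assumptions for the existence of ground states of quasilinear elliptic equations*, Adv. Differential Equations 8 (2003), 1081–1106.

[HS] H. Hajaiej, M. Squassina, *Generalized Polya–Szegö inequality and applications to some quasi-linear elliptic problems*, arXiv:0903.3975.

[JS] L. Jeanjean, M. Squassina, *Existence and symmetry of least energy solutions for a class of quasi-linear elliptic equations*, arXiv:0806.0955 (June 2008); revised version in Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 1701–1716.

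[LU] O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[Li] E. H. Lieb, *On the lowest eigenvalue of the Laplacian for the intersection of two domains*, Invent. Math. 74 (1983), 441–448.

[Lo] O. Lopes, *Radial symmetry of minimizers for some translation and rotation invariant functionals*, J. Differential Equations 124 (1996), 378–388.

[Ma] M. Mariş, *On the symmetry of minimizers*, Arch. Ration. Mech. Anal. 192 (2009), 311–330.

[Me] J. Mederski, *General class of optimal Sobolev inequalities and nonlinear scalar field equations*, arXiv:1812.11451.

[To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.
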